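\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{introA}{Theorem~\ref{main}}
\newtheorem*{introB}{Proposition~\ref{forkhyp}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolicity of irreducible nonsurjective endomorphisms]{\em A Short Proof that Irreducible Nonsurjective Endomorphisms of $F_n$ are Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutanguha proved that the mapping torus of an irreducible nonsurjective endomorphism of a free group is word-hyperbolic, as is that of any irreducible graph immersion with connected Whitehead graphs. We give a short proof of both statements. One vertex of degree at least two in a Whitehead graph is enough to bound the overlaps between iterated images of paths, and this bound yields a linear isoperimetric inequality by a direct estimate on $1$-chains in a forest. The proof does not use the train track theorem, outer space, laminations, or the combination theorem.
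\end{abstract}
\maketitle

\section{Introduction}

Irreducible automorphisms of a free group $F$, introduced by Bestvina--Handel \cite{BH92}, need not have word-hyperbolic mapping tori: a pseudo-Anosov map of a once-punctured surface preserves the peripheral conjugacy class. For nonsurjective endomorphisms there are no such exceptions. This is the main theorem of Mutanguha's paper \cite[Theorem~6.3]{Mut20b}, and our purpose is to give it a simpler proof.

\begin{introA}
Let $\phi$ be an endomorphism of a free group $F$ of finite rank at least two. The mapping torus $F*_\phi$ is word-hyperbolic in each of the following cases:
\begin{enumerate}
\item $\phi$ is represented by an irreducible immersion with connected Whitehead graphs;
\item $\phi$ is irreducible and nonsurjective.
\end{enumerate}
\end{introA}

The original proof has three stages. First, train tracks, limit trees and the dynamics of $\phi$ on outer space are used to represent $\phi$ by an immersion, recovering a theorem of Reynolds \cite{Rey}. Second, Baumslag--Solitar subgroups are excluded by classifying the subgroups that carry a leaf of the attracting lamination. Third, one applies the main theorem of \cite{Mut20a}, which extends work of I.~Kapovich \cite{Kap00} and rests on Walter Neumann's rank inequality and the Bestvina--Feighn combination theorem \cite{BF92}. Mutanguha later showed that every ascending HNN extension of $F$ without Baumslag--Solitar subgroups is word-hyperbolic \cite{Mut21}. That paper constructs (relative) immersions from bounded cancellation, but it still uses the combination theorem, and to deduce Theorem~\ref{main} from it one still has to exclude those subgroups.

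We replace the second and third stages by a single statement. A \emph{fork} of an immersion $f$ is a pair of distinct two-edge paths $ee'$, $ee''$ that both occur in iterated images of edges.

\begin{introB}
If $\phi$ is represented by an irreducible immersion with a fork, then $F*_\phi$ is word-hyperbolic.
\end{introB}

The proof has two steps. For a suitable $n$, two long paths that are identified by $f^{n+1}$ are already identified by $f^n$; otherwise long iterated images of an edge would be periodic words, and a periodic word cannot continue in two different ways. It follows that, in the universal cover of the mapping torus, the cancellation in a $1$-chain at the $(n+1)$-st iteration is bounded by a multiple of the size of its boundary. Since $f$ expands, this is a linear homological isoperimetric inequality. Besides classical facts on free groups and nonnegative matrices, the only result we quote is Gersten's theorem that such an inequality implies hyperbolicity.

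\begin{eg}
For the map $a\mapsto ab$, $b\mapsto ba$ of the rose, the path $f^2(a)=abba$ contains the fork $bb$, $ba$. So the Sapir group $\langle a,b,t\mid t^{-1}at=ab,\ t^{-1}bt=ba\rangle$ is word-hyperbolic. The map $a\mapsto aba$, $b\mapsto bab$ has no fork, and it sends $ab$ to $(ab)^3$. Both examples appear in \cite{Mut20b}.
\end{eg}

Several ideas are borrowed. The construction of the immersion in Proposition~\ref{immersion} is a streamlined form of Mutanguha's argument with long and short edges of Stallings graphs \cite{Mut21}. Its first version is in the proof of \cite[Theorem~4.5]{Mut20b}, where it is partly credited to I.~Kapovich. Lemma~\ref{fork} is a special case of the blow-up argument of \cite[Proposition~4.5]{BH92}. Proposition~\ref{overlap} is a form of the pullback stability of \cite{Kap00,Mut20a}, and it is akin to Moss\'e's recognizability theorem for substitutions \cite{Mos92}. Gautero \cite{Gau03} gave a direct geometric proof of hyperbolicity for hyperbolic endomorphisms with malnormal image, and cohomological treatments of combination theorems appear in \cite{Ger98,GH09}. What we believe to be new is the direct passage from a fork to pullback stability and the chain estimate of Lemma~\ref{chains}. None of the results mentioned in this paragraph is assumed.

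\medskip
\noindent\textbf{Outline:} Section~\ref{defs} fixes terminology and states the quoted results. Section~\ref{immersions} produces an immersion with a fork from an irreducible nonsurjective endomorphism; it is needed only for case (2). Section~\ref{overlaps} bounds the overlaps, and Section~\ref{hyperbolic} proves the isoperimetric inequality and the theorem.

\section{Definitions and Preliminary Results}\label{defs}

Throughout, $F$ is free of finite rank $r\ge2$.

\begin{defn}
An endomorphism $\phi$ of $F$ is {\bf reducible} if we can write $F=A_1*\cdots*A_k*B$, with $k\geq 1$, each $A_i$ nontrivial, and $B$ nontrivial when $k=1$, so that $\phi(A_i)$ is conjugate into $A_{i+1}$ for every $i$ modulo $k$. Otherwise it is {\bf irreducible}. The {\bf mapping torus} of an injective endomorphism $\phi$ is the HNN extension
\[F*_\phi=\langle F,t\mid t^{-1}xt=\phi(x)\text{ for }x\in F\rangle.\]
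\end{defn}

\begin{lem}\label{inj}
Irreducible endomorphisms are injective.
\end{lem}
\begin{proof}
By Nielsen reduction, a noninjective homomorphism from $F$ onto a free group kills an element of some basis of $F$ \cite[Proposition~I.2.12]{LS}. Such an element generates a proper free factor $A$ with $\phi(A)=1\le A$.
\end{proof}

\begin{defn}
Let $\Gamma$ be a finite connected graph with no vertices of valence one. A {\bf branch point} is a vertex of valence at least three. Graph maps send vertices to vertices and edges to edge paths, possibly trivial. A graph map $f:\Gamma\to\Gamma$ {\bf represents} $\phi$ if it induces $\phi$, up to an inner automorphism, under some identification $\pi_1(\Gamma)\cong F$. It is an {\bf immersion} if it is locally injective; then $\phi$ is injective. An immersion is {\bf irreducible} if for all edges $a,e$ some $f^m(a)$, $m\ge1$, crosses $e$.

By the Perron--Frobenius theorem, for an irreducible immersion $f$ there are positive edge lengths and a number $\lambda\geq1$ such that, after reparametrizing $f$ on edges, $f$ multiplies the length of every path by $\lambda$. We always use this metric. If $\lambda=1$, then $f$ permutes the edges and is a homeomorphism.

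We say that a path {\bf contains} another if the second or its reverse is a subpath of the first. A path is {\bf taken} if it is contained in $f^m(a)$ for some edge $a$ and $m\geq1$. The {\bf Whitehead graph} at a vertex $v$ is the simple graph on the half-edges at $v$ in which two half-edges are adjacent if a taken path turns from one to the other. A {\bf fork} is a pair of taken paths $ee'$, $ee''$, where $e,e',e''$ are oriented edges and $e'\ne e''$. Equivalently, $f$ has a fork if some Whitehead graph has a vertex of degree at least two. In that case $\lambda>1$.
\end{defn}

The immersions called \emph{clean} in \cite{Mut20b} are in particular irreducible with connected Whitehead graphs. The next lemma is the usual way of detecting a reduction.

\begin{lem}\label{reduce}
Let $f:\Gamma\to\Gamma$ represent an injective endomorphism $\phi$. Let $\Delta$ be a finite graph, let $\iota:\Delta\to\Gamma$ map the edges of $\Delta$ to distinct edges, and suppose $f\iota=\iota f'$ for a graph map $f':\Delta\to\Delta$. If $\Delta$ is not a forest and its components have rank less than $r$, then $\phi$ is reducible.
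\end{lem}
\begin{proof}
Delete the open edges of $\iota(\Delta)$ from $\Gamma$, add a disjoint copy of $\Delta$, and join each vertex of $\Delta$ to its image by a new edge. Collapsing the new edges is a homotopy equivalence onto $\Gamma$ that extends $\iota$. Hence the fundamental groups of the components of $\Delta$, suitably conjugated, are factors in a free factorization of $F$. As $\phi$ is injective, $f'$ sends components of positive rank to components of positive rank, so it permutes some of them cyclically. These give a reduction of $\phi$.
\end{proof}

We quote three more results. The first is M.~Hall's theorem \cite{Hall}: \emph{if $H\le F$ is finitely generated and $x\notin H$, then in some finite quotient of $F$ the image of $x$ is not in the image of $H$.}

The second is bounded cancellation \cite{Coo87}. The form below follows from the stability of quasigeodesics \cite[III.H.1.7 and III.H.3.9]{BH99}, since finitely generated subgroups of $F$ are undistorted.

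\begin{lem}\label{bcc}
Let $T$ be the Cayley tree of a basis of $F$, let $\phi$ be injective, and let $h:T\to T$ be a $\phi$-equivariant graph map that is linear on edges. Then $h$ extends to a $\phi$-equivariant continuous injection of $\partial T$. There is $C\geq1$ such that $h$ is $C$-Lipschitz and $h([x,y])$ lies in the $C$-neighbourhood of $[h(x),h(y)]$ for all distinct $x,y\in T\cup\partial T$.
\end{lem}

The third is the homological characterization of hyperbolic groups; see also \cite[Theorem~7]{Min02}. We write $|\cdot|_1$ for the $\ell^1$-norm on integral cellular chains.

\begin{thm}[{Gersten \cite[Theorem~5.2]{Ger96}}]\label{gersten}
Let $X$ be a finite connected $2$-complex whose $2$-cells are attached along edge paths. Suppose there is a constant $\kappa$ such that every $1$-cycle $z$ in the universal cover of $X$ bounds a $2$-chain $d$ with $|d|_1\le\kappa|z|_1$. Then $\pi_1(X)$ is word-hyperbolic.
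\end{thm}

\section{Irreducible Nonsurjective Endomorphisms are Immersions with Forks}\label{immersions}

We begin with Reynolds' theorem. The point of the proof is that the constant $C$ of Lemma~\ref{bcc} serves for all the subgroups $\phi^k(F)$ at once, while their Stallings graphs grow.

\begin{prop}\label{immersion}
An irreducible nonsurjective endomorphism $\phi$ is represented by an irreducible immersion.
\end{prop}
\begin{proof}
By Lemma~\ref{inj}, the subgroups $H_k=\phi^k(F)$ have rank $r$ and are strictly decreasing. Take $T,h,C$ as in Lemma~\ref{bcc} and put $K=3C$. Let $T_k\subset T$ be the union of the axes of the nontrivial elements of $H_k$, and let $S_k=H_k\backslash T_k$ be the Stallings graph.

No two of the $H_k$ are conjugate. Indeed, nested conjugate subgroups have the same image in every finite quotient, so they are equal by Hall's theorem. The labelled graph $S_k$ determines $H_k$ up to conjugacy, so the total length of $S_k$ is unbounded. From now on, the vertices of $S_k$ and $T_k$ are their branch points only, and lengths are still measured in $T$. Then $S_k$ has at most $3r-3$ edges, and we fix $k$ such that one of them is longer than $K^{3r}$. One of the intervals $(K^i,K^{i+1}]$, $1\le i\le 3r-2$, contains no edge length of $S_k$. Set $L=K^i$ for this $i$, and call an edge \emph{short} if its length is at most $L$. Not all edges are short.

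\smallskip
\emph{A map of $S_k$.} A vertex $v$ of $T_k$ is the center of a tripod whose three ends are attracting fixed points of elements of $H_k$. Their images under $h$ are distinct attracting fixed points of elements of $\phi(H_k)\le H_k$, so they span a tripod centered at a vertex of $T_k$. The point $h(v)$ is within $C$ of each of the three lines of this tripod, hence within $C$ of its center. We may therefore choose vertices $g(v)\in T_k$ with $d(g(v),h(v))\le C$ and $g(xv)=\phi(x)g(v)$ for $x\in H_k$. Extend $g$ linearly over edges. For vertices $u,v,w$ of $T_k$, Lemma~\ref{bcc} gives
\begin{align}
d(g(u),g(v))&\le K\,d(u,v),\label{lip}\\
d\big(g(v),[g(u),g(w)]\big)&\le K\qquad\text{if }v\in[u,w].\label{canc}
\end{align}
The quotient map $\bar g:S_k\to S_k$ represents $\phi$ under the identification $\phi^k:F\to H_k$.

\smallskip
\emph{Collapsing.} By \eqref{lip}, the image of a short edge has length at most $KL$, so it consists of short edges by the choice of $L$. Thus the vertices and the short edges form a proper $\bar g$-invariant subgraph. Enlarge it to a maximal proper invariant subgraph $Z$. The components of $Z$ have rank less than $r$, so $Z$ is a forest by Lemma~\ref{reduce}. Collapsing its components yields a representative $f:\Gamma\to\Gamma$ of $\phi$. A geodesic in a tree remains a geodesic when subtrees are collapsed, so after reparametrization $f$ maps each edge to an immersed path or a vertex. By the maximality of $Z$, an $f$-invariant subgraph that contains an edge is all of $\Gamma$. As $\Gamma$ has at least two edges, no edge maps to a vertex, and the iterated images of any edge cover $\Gamma$.

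It remains to see that $f$ is locally injective at vertices. Let $\tilde Z\subset T_k$ be the preimage of $Z$. If $f$ identifies two half-edges at a vertex, then there are distinct edges $[v,u]$ and $[v',w]$ outside $\tilde Z$, with $v,v'$ in one component of $\tilde Z$, such that $g([v,u])$ and $g([v',w])$ leave the component containing $g(v)$ and $g(v')$ through the same edge $E$. Then $v\in[u,w]$, and $E$ separates $g(v)$ from both $g(u)$ and $g(w)$. Since $E$ is not short, it is longer than $L\geq K$. This contradicts \eqref{canc}.
\end{proof}

\begin{lem}\label{fork}
An irreducible immersion $f:\Gamma\to\Gamma$ that represents an irreducible nonsurjective endomorphism has a fork.
\end{lem}
\begin{proof}
Suppose it has none. Cut $\Gamma$ into its edges, and glue two half-edges back together whenever they are adjacent in a Whitehead graph. Each half-edge is glued to at most one other, so the result $\Delta$ is a disjoint union of arcs and circles. Taken paths lift uniquely to immersed paths in $\Delta$. The images under $f$ of edges and of taken paths are taken, so $f$ lifts to a map $\Delta\to\Delta$. Since $f$ is not a homeomorphism, $\lambda>1$ and there are arbitrarily long taken paths. Hence $\Delta$ contains a circle, and Lemma~\ref{reduce} contradicts irreducibility.
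\end{proof}

\section{Immersions with Forks have Short Overlaps}\label{overlaps}

\begin{prop}\label{overlap}
Let $f:\Gamma\to\Gamma$ be an irreducible immersion with a fork. There is $n\geq0$ with the following property. If $\alpha,\beta:[0,1]\to\Gamma$ are immersed paths and $\alpha$ contains a whole edge, then
\[f^{n+1}\circ\alpha=f^{n+1}\circ\beta\quad\Longrightarrow\quad f^n\circ\alpha=f^n\circ\beta.\]
\end{prop}
\begin{proof}
Let $V$ be the vertex set. The finite sets $f^i(V)$ decrease, so $f$ is injective on $f^N(V)$ for some $N$. Consider the pullback
\[Q=\{(x,y)\in\Gamma\times\Gamma: f^{N+1}(x)=f^{N+1}(y)\}.\]
It is a finite graph and both projections $Q\to\Gamma$ are immersions. Pull back the metric by the first projection, and let $R$ be the total length of $Q$. A branch point $(x,y)$ of $Q$ projects to two branch points of $\Gamma$. By the choice of $N$,
\begin{equation}\label{branch}
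f^N(x)=f^N(y)\quad\text{for every branch point $(x,y)$ of $Q$.}
\end{equation}

Let $ee'$, $ee''$ be a fork. By irreducibility, there are $i,j$ such that $f^i(e)$ contains $ee'$ and $f^j(e)$ contains $ee''$. Then $f^{i+j}(e)$ contains both $f^i(e)$ and $f^j(e)$, hence both paths of the fork. So for every edge $a$ there is $m_a$ such that $f^{m_a}(a)$ contains both paths. Choose $n$ so large that, for every edge $a$, the number $s_a=n-N-m_a$ is positive and $f^{s_a}(e)$ is longer than $R$.

Now suppose $f^{n+1}\alpha=f^{n+1}\beta$ and $\alpha$ contains the edge $a$. The set of times at which $f^n\alpha$ and $f^n\beta$ agree is closed, and it is open because $f$ is locally injective. Assume for a contradiction that it is empty. By \eqref{branch}, the immersed path $(f^{n-N}\alpha,f^{n-N}\beta)$ in $Q$ avoids the branch points. It is longer than $R$, so it winds around a circle component of $Q$, of length $\rho\le R$. Therefore $f^{n-N}(a)$, parametrized by arc length, has period $\rho$.

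Put $s=s_a$ and $u=f^s(e)$. The path $f^{n-N}(a)$ contains both $u\cdot f^s(e')$ and $u\cdot f^s(e'')$, and $u$ is longer than $\rho$. In a path of period $\rho$, read in either direction, an occurrence of $u$ can only be followed by the direction that $u$ itself takes at distance $\rho$ before its end. So $f^s(e')$ and $f^s(e'')$ begin in the same direction. This is impossible, as $e'\neq e''$ and $f^s$ is an immersion.
\end{proof}

\section{Immersions with Forks are Hyperbolic}\label{hyperbolic}

Let $f:\Gamma\to\Gamma$ be an irreducible immersion with a fork that represents $\phi$, and let $n$ be given by Proposition~\ref{overlap}. The space
\[X=\Gamma\times[0,1]\,/\,(x,1)\sim(f(x),0)\]
is a finite $2$-complex with fundamental group $F*_\phi$. Besides the cells of $\Gamma=\Gamma\times\{0\}$, it has a \emph{vertical} edge $v\times[0,1]$ for each vertex $v$ and a $2$-cell $e\times[0,1]$ for each edge $e$. Let $p:\tilde X\to X$ be the universal cover and $Y=p^{-1}(\Gamma)$. Since $F$ embeds in $F*_\phi$, the graph $Y$ is a forest. We give it the lifted metric.

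For $y\in Y$, let $\hat f(y)\in Y$ be the endpoint of the lift of $p(y)\times[0,1]$ that starts at $y$. Then $p\hat f=fp$, so $\hat f$ is an immersion and multiplies distances in each tree of $Y$ by $\lambda$. Different trees may have overlapping images. However, a lift of a path is determined by its endpoint, so
\begin{equation}\label{lift}
\hat f(x)=\hat f(y)\ \text{ and }\ p(x)=p(y)\quad\Longrightarrow\quad x=y.
\end{equation}

For an integral $1$-chain $c=\sum c_ee$ in $Y$, put $\|c\|=\sum|c_e|\,\mathrm{length}(e)$. Clearly $\|\hat fc\|\le\lambda\|c\|$. On the image of $\hat f^n$, this is an equality up to a boundary term.

\begin{lem}\label{chains}
There is a constant $B$ such that, for every $1$-chain $c$ in $Y$,
\[\|\hat f^{n+1}c\|\ \ge\ \lambda\|\hat f^nc\|-\lambda B\,|\partial c|_1.\]
\end{lem}
\begin{proof}
Let $M$ be the largest edge length, $D=2M\lambda^{n+1}$, and $B=2(D/\lambda+M)$. The coefficients of $\partial c$ sum to zero on each tree, and a chain in a forest is determined by its boundary. So $c=\sigma_1+\dots+\sigma_m$, where the $\sigma_i$ are oriented geodesic edge paths and $2m=|\partial c|_1$. Set $\tau_i=\hat f^n(\sigma_i)$ and $b=\hat f^nc=\sum\tau_i$.

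Choose a root in each tree of $Y$. Let $o_i$ be the point of the geodesic $\hat f(\tau_i)$ closest to the root of its tree, and number the paths so that the distance from $o_i$ to that root is nondecreasing in $i$.

\begin{claim}
Suppose $i\le j$, and $x\in\tau_i$, $y\in\tau_j$ have the same image $z$ under $\hat f$. If $d(o_j,z)\geq D$, then $x=y$.
\end{claim}

The geodesic from the root to $z$ passes through $o_i$ and then through $o_j$. Hence $[o_j,z]$ lies in both $\hat f(\tau_i)$ and $\hat f(\tau_j)$. Parametrize it, and pull it back by $\hat f^{n+1}$ to paths $\alpha$ in $\sigma_i$ and $\beta$ in $\sigma_j$. These have length at least $2M$, so $\alpha$ contains a whole edge. Proposition~\ref{overlap} gives $f^np\alpha=f^np\beta$. At the terminal point this reads $p(x)=p(y)$, and \eqref{lift} proves the claim.

\smallskip
Now discard from each $\tau_j$ the edges whose images under $\hat f$ come closer than $D$ to $o_j$, and let $b'$ be the sum of the chains that remain. The images of the edges discarded from $\tau_j$ lie on a geodesic, within $D+\lambda M$ of $o_j$, so these edges have total length at most $B$. Thus $\|b-b'\|\le Bm$. By the claim, $\hat f$ is injective on the union of all remaining edges, so $\|\hat fb'\|=\lambda\|b'\|$. Consequently
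\[\|\hat fb\|\ \geq\ \lambda\|b'\|-\lambda\|b-b'\|\ \geq\ \lambda\|b\|-2\lambda Bm.\qedhere\]
\end{proof}

\begin{prop}\label{forkhyp}
If $\phi$ is represented by an irreducible immersion with a fork, then $F*_\phi$ is word-hyperbolic.
\end{prop}
\begin{proof}
Let $z$ be a $1$-cycle in $\tilde X$. It bounds a $2$-chain, as $\tilde X$ is simply connected. The $2$-cells and the vertical edges of $\tilde X$ correspond bijectively to the edges and the vertices of $Y$ at their base. So the $2$-chain can be written $c\times[0,1]$ for a $1$-chain $c$ in $Y$, and
\[z=(c-\hat fc)+(\partial c)\times[0,1].\]
The two terms are supported on disjoint sets of edges, so $|z|_1=|c-\hat fc|_1+|\partial c|_1$.

Put $\delta=\|c-\hat fc\|$ and $b=\hat f^nc$. For every $k\geq 0$ we have $\|\hat f^{k+1}c-\hat f^kc\|\le\lambda^k\delta$. Summing over $k<n$ gives
\[(\lambda-1)\|c-b\|\le(\lambda^n-1)\,\delta,\]
while Lemma~\ref{chains} and the case $k=n$ give
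\[(\lambda-1)\|b\|\ \le\ \|\hat fb\|-\|b\|+\lambda B|\partial c|_1\ \le\ \lambda^n\delta+\lambda B|\partial c|_1.\]
Adding these,
\[(\lambda-1)\|c\|\ \le\ 2\lambda^n\|c-\hat fc\|+\lambda B|\partial c|_1.\]
Here $\lambda>1$, and the norms $\|\cdot\|$ and $|\cdot|_1$ are equivalent because there are finitely many edge lengths. So $|c\times[0,1]|_1\le\kappa|z|_1$ with $\kappa$ independent of $z$, and Theorem~\ref{gersten} applies.
\end{proof}

\begin{thm}\label{main}
Let $\phi$ be an endomorphism of a free group $F$ of finite rank at least two. The mapping torus $F*_\phi$ is word-hyperbolic in each of the following cases:
\begin{enumerate}
\item $\phi$ is represented by an irreducible immersion with connected Whitehead graphs;
\item $\phi$ is irreducible and nonsurjective.
\end{enumerate}
\end{thm}
\begin{proof}
In case (1), the graph has a branch point because $r\geq2$. The Whitehead graph there is connected and has at least three vertices, so one of them has degree at least two and the immersion has a fork. In case (2), Proposition~\ref{immersion} and Lemma~\ref{fork} provide an irreducible immersion with a fork. In both cases we conclude by Proposition~\ref{forkhyp}.
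\end{proof}

\begin{rmk}
For irreducible immersions, a fork is also necessary for hyperbolicity. If $\lambda=1$, then a power of $f$ is the identity and $F*_\phi$ contains $\mathbb Z^2$. If $\lambda>1$ and there is no fork, then some $f^j$ maps a circle of the graph $\Delta$ from the proof of Lemma~\ref{fork} to itself with degree $\pm\lambda^j$. An element of infinite order is then conjugate in $F*_\phi$ to a proper power of itself. Neither can happen in a word-hyperbolic group.
\end{rmk}

\end{document}
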